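# Unavoidable Weyl excitations in Bravais lattices of polar particles

Claude

*Autonomous unpublished manuscript*

## Abstract

Three-dimensional arrays of dipolar particles are a promising setting for Weyl quasiparticles. The evidence for such excitations has so far come from a weak-field symmetry argument and from band-structure calculations for subwavelength cubic lattices. Here we prove that a weak field, cubic symmetry and subwavelength spacing are all unnecessary. We consider particles with a $J=0\to J=1$ transition and fully retarded dipolar interactions. On every Bravais lattice, for almost every spacing and almost every magnetic field, all band degeneracies are Weyl nodes, and they form an odd number of pairs. Subwavelength arrays generically have at least six nodes, and this bound is attained. Their bands touch for every field without exception. The same mechanism shows that a lattice with one lossless electric point dipole per unit cell has no complete photonic band gap, whatever its geometry, anisotropy or gyrotropy.

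## Introduction

Syzranov, Wall, Zhu, Gurarie and Rey [1] predicted Weyl excitations in dipolar arrays placed in a weak magnetic field. Their general argument assumes a Hamiltonian that is isotropic and regular near a high-symmetry momentum, and they supported it by calculations for a simple cubic lattice. These assumptions are restrictive. The non-retarded dipolar Hamiltonian is singular at the zone centre, and a lattice of low symmetry has no symmetry-enforced threefold degeneracy to split. García-Elcano *et al.* [2] later found numerically that a body-centred cubic array, with the field along a cube axis, can have frequency-isolated nodes. Related nodes occur in continuum models of magnetised plasmas and polaritons [3,4]. To our knowledge, no existence theorem for general dipolar lattices has been available.

A related question concerns complete photonic band gaps. None was found in the Bravais lattices of atoms that have been examined [5,6], whereas gaps were found with two sites per cell [6,7]. In cubic lattices the failure is attributed to symmetry degeneracies [7]. This leaves open whether a distortion or an applied field could produce a gap.

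In this paper we answer both questions for all Bravais lattices. We build on three known ideas: inversion symmetry gives a parity count of Weyl pairs [8], this count can be expressed on a projective plane [9], and the polarisation singularity of light can obstruct band gaps [10]. We show that the dipolar interaction fixes the parity to be odd. Once the light spheres in neighbouring zones overlap, the Hamiltonian is singular on intersecting surfaces, and we develop a different counting argument for that case.

## Results

**Topological argument.** Consider a Bloch Hamiltonian acting on the three Cartesian components of a dipole. With one particle per cell, inversion acts on all components in the same way, so $H(-\mathbf k)=H(\mathbf k)$. A longitudinal polarisation $\hat{\mathbf k}=\mathbf k/k$, however, is odd. An isolated band cannot accommodate both properties.

By a Weyl node we mean a twofold degeneracy with effective Hamiltonian $E+\mathbf v_0\cdot\mathbf p+\sum_{ij}v_{ij}p_i\sigma_j$, where $\mathbf p$ is measured from the node and $\det v\ne0$. A pair consists of the nodes at $\pm\mathbf K$. Let $G_0$ be the length of the shortest non-zero reciprocal-lattice vector.

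*Parity rule.* Let $\Omega$ be the part of the Brillouin zone outside, or the part inside, a sphere $k=r<G_0/2$. Let $H$ be smooth, Hermitian and even on $\Omega$, including the sphere. Suppose that on the sphere the highest band is non-degenerate and its eigenvector is nowhere orthogonal to $\mathbf k$. Then this band touches its neighbour in $\Omega$. If all these touchings are Weyl nodes, they form an odd number of pairs. The same holds for the lowest band.

This rule and the statements below are proved in Methods.

**Model.** We use the single-excitation model of Refs. [1,2]. The particles are pinned at all sites of an infinite Bravais lattice with cell volume $v_c$. Their transition has wavenumber $k_0$ and linewidth $\gamma_0$. In the Cartesian basis of the $J=1$ level, the hopping matrix is ($\hbar=1$)

$$
M(\mathbf r)=-\frac{3\pi\gamma_0}{k_0}\Big(1+\frac{\nabla\nabla^T}{k_0^2}\Big)\frac{e^{ik_0r}}{4\pi r}.
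$$

Write the Zeeman field as $\mathbf B=b\,\mathbf n$ with $|\mathbf n|=1$, and let $(J_i)_{jl}=-i\epsilon_{ijl}$. The Bloch Hamiltonian is

$$
H(\mathbf k)=A(\mathbf k)-\mathbf B\cdot\mathbf J,\qquad
A(\mathbf k)=-\frac{i\gamma_0}{2}+\sum_{\mathbf R\ne0}M(\mathbf R)e^{-i\mathbf k\cdot\mathbf R}.\tag{1}
$$

Let $\mathcal L$ be the union of the light spheres $|\mathbf k+\mathbf G|=k_0$. Away from $\mathcal L$, the matrix $A$ is real, symmetric, even and analytic. The excitations of the infinite lattice are therefore undamped, as is known [6,7]. Near a point of $\mathcal L$,

$$
A(\mathbf k)=\rho\sum_i\frac{\mathbf q_i\mathbf q_i^T-k_0^2}{\delta_i}+D(\mathbf k),\qquad
\rho=\frac{3\pi\gamma_0}{k_0^3v_c}.\tag{2}
$$

Here the sum runs over the spheres through that point, $\mathbf q_i=\mathbf k+\mathbf G_i$, $\delta_i=q_i^2-k_0^2$, and $D$ is analytic. Degeneracies are always counted in the Brillouin zone with $\mathcal L$ removed.

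**Location of the nodes.** For $b>0$, the Hamiltonian (1) is degenerate at $\mathbf k$ if and only if

$$
\mathbf n\times A(\mathbf k)\mathbf n=0,\qquad
F(\mathbf k)\equiv\det{}_{\perp}\big[A(\mathbf k)-\mathbf n\cdot A(\mathbf k)\mathbf n\big]=b^2,\tag{3}
$$

where $\det_\perp$ is the determinant of the $2\times2$ block perpendicular to $\mathbf n$. At fixed $\mathbf k$, this is the spin-1 case of the condition for diabolical points of a biaxial spin [11]. As a condition on $\mathbf k$, it separates the two roles of the field. The direction selects a curve in the Brillouin zone, and the strength selects points on that curve.

**Arrays with arbitrary spacing.** Our main result is the following. "Almost every" refers to Lebesgue measure, and varying $k_0$ is equivalent to rescaling the lattice.

*Theorem 1.* Fix any three-dimensional Bravais lattice. For almost every $(k_0,\mathbf B)\in(0,\infty)\times\mathbb R^3$, the Hamiltonian (1) has finitely many degeneracies. All are Weyl nodes, and their number satisfies

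$$
N_{\rm W}\equiv2\pmod4.\tag{4}
$$

In particular, Weyl nodes exist.

For short-range hopping, a strong enough field would separate the three Zeeman bands and remove every node. The poles in Eq. (2) prevent this. A similar persistence of exceptional points near the light cone has been found numerically in two-dimensional arrays [12].

Exceptional fields do have to be allowed for. If $\mathbf n$ is normal to a mirror plane, the first of Eqs. (3) holds on that whole plane, and degeneracies there typically form lines.

**Subwavelength arrays.** More can be said when the light spheres are disjoint.

*Theorem 2.* Let the lattice be any Bravais lattice with $0<2k_0<G_0$.

(a) For every $\mathbf B$, the two upper bands touch outside the light sphere and the two lower bands touch inside it. This remains true if $-\mathbf B\cdot\mathbf J$ is replaced by any Hermitian on-site matrix $V$.

(b) For almost every $\mathbf B$, each of these two families of touchings consists of an odd number of pairs of Weyl nodes.

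(c) For almost every such $(k_0,\mathbf B)$, $N_{\rm W}\ge6$. For some lattices, equality holds on a set of positive measure.

Part (a) shows, for example, that uniform tensor light shifts of any size cannot remove the touchings.

**Non-retarded limit.** For polar molecules the wavelength usually exceeds the sample size, so only nodes far outside the light sphere matter. Let $k_0\to0$ at fixed $\rho$. Then $A=\rho\,\hat{\mathbf k}\hat{\mathbf k}^T+D_0+O(k^2)$ near the zone centre. Let $\Delta$ be the difference between the largest and smallest eigenvalues of $D_0$. It vanishes for all three cubic lattices.

*Theorem 3.* Let $0<b_*<\rho-\Delta$. There is an $r>0$ such that, for all $0\le k_0<r$ and all $|\mathbf B|\le b_*$, the two upper bands touch in the region $k>r$. For each such $k_0$ and almost every such $\mathbf B$, these touchings form an odd number of pairs of Weyl nodes.

For a simple cubic lattice of spacing $a$, the weak-field condition of Ref. [1] is thus replaced by the explicit bound $b<3\pi\gamma_0/(k_0a)^3$.

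**Absence of photonic band gaps.** Consider identical electric point dipoles with an invertible, lossless polarisability tensor, which may be anisotropic, gyrotropic and frequency dependent.

*Theorem 4.* If these dipoles form a Bravais lattice, then at every frequency $\omega>0$ Maxwell's equations have a non-zero Bloch solution with a real wavevector.

This statement uses neither the Markov nor the rotating-wave approximation. It shows that the two sites per cell used in Refs. [6,7] are the minimum needed for a complete gap.

**Experimental observation.** Equation (3) tells us how to place a touching at a chosen momentum. If $A(\mathbf k)$ has eigenvalues $a_1\le a_2<a_3$, the field should point along the eigenvector of $a_3$ and have strength $\sqrt{(a_3-a_1)(a_3-a_2)}$. The two upper bands then meet at $\mathbf k$, at energy $a_3$.

Wherever the first of Eqs. (3) holds, the state with zero angular momentum along $\mathbf n$ is an exact eigenstate. The population transferred to it in the Ramsey protocol of Ref. [1] therefore vanishes along the whole curve on which the nodes move as $b$ is varied.

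## Discussion

Weyl excitations in dipolar arrays follow from two properties: one particle per cell, and the long-range form of the interaction. For every Bravais lattice, the spacings and fields without Weyl nodes have measure zero.

Theorems 1–3 concern one excitation in an infinite, fully occupied lattice, within the Markov model of Refs. [1,2]. They do not address vacancies. They also do not guarantee that a node is isolated in frequency, which depends on the lattice [2]. Nodes close to a light sphere require large samples, and some of those counted in Theorem 1 may be far detuned. The nodes of Theorem 2(b) have energies bounded independently of the field, and those of Theorem 3 survive when retardation is neglected.

## Methods

**Proof of the parity rule.** Suppose that all touchings of the band in $\Omega$ are Weyl nodes, allowing for the possibility that there are none. They are isolated and hence finite in number. None lies at an inversion-invariant momentum, where $\nabla H=0$. Remove small balls around them symmetrically, and let $P(\mathbf k)=P(-\mathbf k)$ be the projector onto the band.

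By Sard's theorem we can choose $\mathbf a\in\mathbb C^3$ so that the section $P(\mathbf k)\mathbf a$ of the band's line bundle has only transverse zeros, both in the interior and on the boundary. We can also arrange that it does not vanish at inversion-invariant momenta. Its zeros form curves on which inversion acts freely, so the number of inversion pairs of endpoints is even.

The sphere around each node carries an odd number of endpoints, because its Chern number is $\pm1$. On the sphere $k=r$, the endpoints are the zeros of the odd complex function $\mathbf k^TP(\mathbf k)\mathbf a$. An odd map $S^2\to\mathbb C$ with transverse zeros has an odd number of antipodal pairs of zeros. This is the counting form of the Borsuk–Ulam theorem, obtained by a generic odd homotopy to $k_x+ik_y$. The number of pairs of nodes is therefore odd, and so cannot be zero.

**Lattice sum.** The sum in Eq. (1) is the Fourier series of a distribution. Let $\chi\ge0$ be a smooth radial function of small support. Its Fourier transform $\tilde\chi$ is an entire function of $q^2$ that decays rapidly near the real domain. By shrinking the support we can make $\tilde\chi$ positive on any given ball.

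By the mean-value property of the Helmholtz equation, $(\chi*M)/\tilde\chi(k_0)$ equals $M$ at every site $\mathbf R\ne0$. At the origin it is a scalar, by rotational symmetry. The imaginary part of this scalar is $-\gamma_0/2$, because $\operatorname{Im}M$ solves the Helmholtz equation everywhere. Poisson summation gives, away from $\mathcal L$,

$$
A(\mathbf k)=c_0+\rho\sum_{\mathbf G}\frac{\tilde\chi(q)}{\tilde\chi(k_0)}\,
\frac{\mathbf q\mathbf q^T-k_0^2}{q^2-k_0^2},\qquad \mathbf q=\mathbf k+\mathbf G,\tag{5}
$$

with a real constant $c_0$. This proves Eq. (2) and the stated properties of $A$. It also shows that, up to a scalar, $D/\rho$ is jointly analytic in $\mathbf k$ and $k_0$, including near $k=k_0=0$.

**Dispersion near the nodes.** If $\lambda$ is a degenerate eigenvalue, then $H-\lambda=\mu\,\boldsymbol\psi\boldsymbol\psi^\dagger$ with real $\mu$. The imaginary part of the left side is a non-zero antisymmetric matrix with kernel $\mathbf n$. Hence $\operatorname{Re}\boldsymbol\psi$ and $\operatorname{Im}\boldsymbol\psi$ span the plane perpendicular to $\mathbf n$. It follows that $H\mathbf n=A\mathbf n=\lambda\mathbf n$.

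Choose axes with $\mathbf n=\hat{\mathbf z}$ and $A-\lambda=\operatorname{diag}(\alpha,\beta,0)$. The perpendicular block of $H-\lambda$ is

$$
\begin{pmatrix}\alpha&ib\\-ib&\beta\end{pmatrix}.
$$

It is singular exactly when $\alpha\beta=b^2$, which proves Eq. (3). Its null vector is then $\boldsymbol\phi=(b,i\alpha,0)/\sqrt{b^2+\alpha^2}$. A change $dA$ acts on the degenerate states through

$$
\langle\boldsymbol\phi|dA|\mathbf n\rangle=\frac{b\,dA_{xz}-i\alpha\,dA_{yz}}{\sqrt{b^2+\alpha^2}},\qquad
\langle\boldsymbol\phi|dA|\boldsymbol\phi\rangle-\langle\mathbf n|dA|\mathbf n\rangle=\frac{dF}{\alpha+\beta}.
$$

The degeneracy is thus a Weyl node exactly when $\nabla A_{xz}$, $\nabla A_{yz}$ and $\nabla F$ are independent.

Define

$$
C=\{\mathbf k\notin\mathcal L:\ \mathbf n\times A\mathbf n=0,\ F\ne0\}.
$$

This is the set where $\mathbf n$ is a non-degenerate eigenvector of $A$. The pairs $(\mathbf k,\mathbf n)$ with this property form a three-dimensional manifold with local coordinate $\mathbf k$. By Sard's theorem, almost every $\mathbf n$ is a regular value of its projection to the unit sphere. For such $\mathbf n$, first-order perturbation theory shows that $\nabla A_{xz}$ and $\nabla A_{yz}$ are independent on $C$. So $C$ is a regular analytic curve that avoids inversion-invariant momenta.

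The function $F$ has countably many critical values on $C$. For every other value of $b^2$, all degeneracies are Weyl nodes. For each lattice and each $k_0$, this covers almost every $\mathbf B$.

**Counting nodes at arbitrary spacing.** We now prove Theorem 1, setting $\rho=1$. Adding a scalar to $A$ changes neither $C$ nor $F$. We use the following standard properties of semianalytic sets, that is, sets locally defined by analytic equations and inequalities [13]:

- A semianalytic subset of a compact manifold has finitely many components.
- The frontier of a semianalytic set (its closure minus the set) has smaller dimension than the set.
- Near any point, a semianalytic curve consists of finitely many half-branches. By Puiseux's theorem, each is one half of an injective analytic arc $\mathbf k(s)$, $|s|<\epsilon$, unique up to reparametrisation.

We exclude the countably many $k_0$ equal to $G/2$, to $G/\sqrt2$, or to the circumradius of a triangle or tetrahedron of reciprocal-lattice points. Then no inversion-invariant momentum lies on $\mathcal L$. Where two spheres meet, $\mathbf q_1$ and $\mathbf q_2$ are neither parallel nor orthogonal. Only finitely many points lie on three or more spheres, and at each of them the $\mathbf q_i$ end on a circle of radius $r_0<k_0$. Further null sets of $(k_0,\mathbf n)$ are excluded as they arise.

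*Step 1: reduction to poles of odd order.* After clearing denominators, $C$ is semianalytic. Its closure therefore meets $\mathcal L$ in finitely many points. The equations defining $C$ continue analytically from one half of an arc to the other, so the half-branches at these points pair up into arcs. On each arc, $F$ is meromorphic in $s$.

Take $b^2$ different from the critical values of $F$ on $C$ and from its finite limits at $\mathcal L$. The part of $C$ with $F\ge b^2$ is a one-dimensional manifold with finitely many components. Its boundary points are the nodes, and its open ends lie on $\mathcal L$. An arc supplies one open end if $F$ has a pole of odd order on it, and zero or two otherwise. Dividing by inversion and counting ends gives

$$
N_{\rm W}/2\equiv\#\{\text{inversion pairs of arcs with a pole of odd order}\}\pmod2.\tag{6}
$$

*Step 2: intersections of light spheres do not contribute.* On a given arc, let $s^{-m}$ be the strongest pole among the $1/\delta_i$, and put $\xi_i=\lim s^m/\delta_i$. Up to a scalar, $s^mA$ tends to

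$$
N=\sum_i\xi_i\,\mathbf q_i\mathbf q_i^T,
$$

with the $\mathbf q_i$ evaluated at $s=0$. The vector $\mathbf n$ is an eigenvector of $N$. If its eigenvalue is simple, $F$ has a pole of even order $2m$. An odd pole therefore requires $\mathbf n$ to lie in a degenerate eigenspace of $N$.

If exactly two $\xi_i$ are non-zero, $N$ is non-degenerate, because the two vectors are neither parallel nor orthogonal.

If only $\xi_1$ is non-zero, we need $\mathbf n\perp\mathbf q_1$. At the finitely many points on three or more spheres, this confines $\mathbf n$ to a null set. At a point on exactly two spheres, the identity $(\mathbf n\times\mathbf q_1)\cdot A\mathbf n=0$ along the arc gives in the limit

$$
(\mathbf q_2\cdot\mathbf n)\;\mathbf q_2\cdot(\mathbf n\times\mathbf q_1)=0.
$$

With $\mathbf G=\mathbf q_2-\mathbf q_1$, this implies $\mathbf n\cdot\mathbf G=0$ or $(\mathbf n\cdot\mathbf G)^2=G^2-G^4/(4k_0^2)$. These conditions again define a null set.

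It remains to treat three or more non-zero $\xi_i$. Choose axes so that $\mathbf q_i=(r_0\mathbf e_i,z)$, with distinct planar unit vectors $\mathbf e_i$ and $z^2=k_0^2-r_0^2>0$. The lattice provides countably many configurations $(r_0,\{\mathbf e_i\})$, and we fix one.

For the displacement $\mathbf p(s)$ along the arc we have exactly

$$
\delta_i=(\mathbf e_i,1)\cdot(2r_0\mathbf p_\perp,\ 2zp_z+p^2).
$$

Let $\mathbf y$ be the leading Taylor coefficient of the second vector. Any three of the $(\mathbf e_i,1)$ are independent, so at most two are orthogonal to $\mathbf y$. If any were, only those would have $\xi_i\neq0$. Hence $\xi_i=1/[(\mathbf e_i,1)\cdot\mathbf y]$ for all $i$, and

$$
N=\begin{pmatrix}r_0^2T&r_0z\,\mathbf w\\ r_0z\,\mathbf w^T&z^2\operatorname{tr}T\end{pmatrix},\qquad
T=\sum_i\xi_i\mathbf e_i\mathbf e_i^T,\qquad \mathbf w=\sum_i\xi_i\mathbf e_i .
$$

These quantities obey

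$$
\begin{pmatrix}T&\mathbf w\\ \mathbf w^T&\operatorname{tr}T\end{pmatrix}\mathbf y=\sum_i(\mathbf e_i,1).\tag{7}
$$

If $N$ minus a scalar has rank at most one, then $\mathbf w\times T\mathbf w=0$. This rational function of $\mathbf y$ is not identically zero. To see this, choose $\mathbf e_1\neq-\mathbf e_2$. Where $\xi_1$ and $\xi_2$ both diverge, its leading term is

$$
\xi_1\xi_2(\xi_1-\xi_2)(\mathbf e_1\times\mathbf e_2)(\mathbf e_1\cdot\mathbf e_2-1).
$$

So the direction of $\mathbf y$ lies on an algebraic curve that does not depend on $z$. For such a direction take axes with $\mathbf w=(w,0)$ and $T=\operatorname{diag}(\tau_1,\tau_2)$. There are two cases.

- If $w\ne0$, degeneracy requires $z^2(\tau_1^2-\tau_2^2-w^2)=r_0^2\tau_2(\tau_1-\tau_2)$. This allows at most one value of $z^2$, unless $\tau_2=0$ and $\tau_1=\pm w$. In that event the matrix in Eq. (7) has range spanned by $(\pm1,0,1)$. This contradicts Eq. (7), because the $\mathbf e_i$ are distinct.
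- If $w=0$, Eq. (7) gives $\operatorname{tr}T\ne0$. Apart from finitely many $z$, the only possible degenerate eigenspace is the plane of the $\mathbf e_i$, and we exclude $\mathbf n$ in that plane. The matrix $N$ can be a scalar only if $z^2=r_0^2/2$, which we also exclude.

The remaining degenerate pairs $(\hat{\mathbf y},z)$ form a semialgebraic set with finite fibres over a curve, so its dimension is at most one. For all but finitely many $z$, it therefore contains only finitely many directions $\hat{\mathbf y}$. Each confines $\mathbf n$ to a plane.

Thus, for $k_0$ outside a countable set and almost every $\mathbf n$, odd poles occur only on a single sphere and only where $\mathbf q\perp\mathbf n$. In the extended zone, these points lie on the circle

$$
\mathcal E=\{\mathbf k:\ k=k_0,\ \mathbf k\cdot\mathbf n=0\},
$$

away from the Bragg planes $G^2+2\mathbf k\cdot\mathbf G=0$.

*Step 3: poles on the circle.* Near $\mathcal E$, let $\mathbf k_\perp$ be the part of $\mathbf k$ perpendicular to $\mathbf n$, with direction $\mathbf e$ and azimuth $\varphi$. Put $\mathbf t=\mathbf n\times\mathbf e$ and $\delta=k^2-k_0^2$. On $\mathcal E$ define

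$$
g=\mathbf t\cdot D\mathbf n,\qquad h=\mathbf t\cdot D\mathbf t-\mathbf n\cdot D\mathbf n .
$$

Under inversion $g$ is odd and $h$ is even.

The equation $\mathbf e\cdot A\mathbf n=0$ reads $k_\perp(\mathbf k\cdot\mathbf n)+\delta\,\mathbf e\cdot D\mathbf n=0$. It defines an analytic surface with coordinates $(\varphi,\delta)$, on which $\mathbf k\cdot\mathbf n=O(\delta)$. On this surface,

$$
\mathbf t\cdot A\mathbf n=g(\varphi)+O(\delta),\qquad
F=\frac{k_0^2\,h(\varphi)}{\delta}+O(1).\tag{8}
$$

Arcs can therefore reach $\mathcal E$ only at zeros of $g$. For the radii retained in Step 4, these zeros are isolated.

Consider a zero with $h\ne0$. An arc through it has an odd pole exactly when $\delta$ changes sign along the arc. The number of such arcs has the parity of the number of half-branches in $\delta>0$. Since $C$ is regular, $\mathbf t\cdot A\mathbf n$ changes sign across each half-branch. Following a small semicircle in $\delta>0$ shows that their number is odd exactly when $g$ changes sign at the zero.

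Now consider a zero with $h=0$. By Eq. (8), a pole would require $\delta/h\to0$ along the arc, and hence $g/h\to0$. Let $Q(\mathbf k)$ be the traceless part of the block of $D$ transverse to $\mathbf k$, defined on the light sphere. Then $\mathbf n$ would be a limit of principal axes of $Q\neq0$ at a point where $Q=0$. The pairs consisting of a point with $Q\ne0$ and a principal axis there form a semianalytic set of dimension at most two. Its frontier has dimension at most one, so such $\mathbf n$ form a null set.

Equation (6) now says that $N_{\rm W}/2$ has the parity of the number of sign-changing zeros of $g$ with $h\ne0$ on half of $\mathcal E$.

*Step 4: this number is odd.* Fix $\mathbf n$ not perpendicular to any $\mathbf G\neq0$. Let $k_0=k$ vary, so that $g$ and $h$ become functions on the punctured plane $\Pi$ perpendicular to $\mathbf n$. Equation (5) gives

$$
h+2ig=\sum_{\mathbf G\ne0}\frac{\tilde\chi(|\mathbf k+\mathbf G|)}{\tilde\chi(k)}\,
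\frac{(\mathbf t\cdot\mathbf G+i\,\mathbf n\cdot\mathbf G)^2}{G^2+2\mathbf k\cdot\mathbf G}.\tag{9}
$$

For almost every $\mathbf n$, different Bragg planes cut $\Pi$ in different lines. The function $g$ has simple poles on these lines and so is not identically zero. We discard the countably many radii at which $\mathcal E$ is tangent to a Bragg line or to a branch of $g=0$. We also discard those at which it passes through an intersection or singular point of these curves, or through an isolated zero of $h$ on a branch.

Because $g$ is odd, it changes sign an odd number of times on half of $\mathcal E$. The two lines belonging to $\pm\mathbf G$ cut $\mathcal E$ in zero or four points. Poles therefore account for an even number of these sign changes, and zeros for an odd number. It remains to show that the sign-changing zeros with $h=0$ are even in number.

These zeros are the crossings of $\mathcal E$ with a set $Y$, defined as the closure of those branches of $g=0$ on which $g$ vanishes to odd order and $h$ vanishes identically. Both properties are shared by the two halves of an analytic arc. Hence $Y$ is a locally finite, inversion-symmetric graph in $\Pi$ with even valence at every vertex. A generic contractible loop crosses it an even number of times.

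We claim that, for almost every $\mathbf n$, the graph $Y$ misses the polygon in which $\Pi$ cuts the boundary of the first Brillouin zone. Granting this, join half of $\mathcal E$ to half of the polygon by two paths related by inversion, forming a contractible loop. The two paths cross $Y$ equally often. Half of $\mathcal E$ then crosses $Y$ an even number of times, as required.

To prove the claim we show that $|h+2ig|$ diverges at every point of the polygon. On a side, exactly one term of Eq. (9) is singular, and its numerator is non-zero.

For almost every $\mathbf n$, each corner lies in the interior of an edge of the zone. The reciprocal-lattice points nearest to it lie on an empty circle in a lattice plane, so they form a triangle or a rectangle. The singular terms therefore come from $\mathbf G_1,\mathbf G_2$, or from $\mathbf G_1\perp\mathbf G_2$ and $\mathbf G_3=\mathbf G_1+\mathbf G_2$. Let $\mathbf u_i$ be the part of $\mathbf G_i$ transverse to $\mathbf k$. On the edge,

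$$
\mathbf u_i\cdot\mathbf u_j=\mathbf G_i\cdot\mathbf G_j-\frac{G_i^2G_j^2}{4k^2}.
$$

If Eq. (9) stayed bounded along a sequence approaching the corner, then $\sum_i\xi_i\mathbf u_i\mathbf u_i^T$ would be a scalar on the transverse plane. Here $\boldsymbol\xi\ne0$ is a limit of the normalised vector $(1/\delta_i)$.

With at most two non-zero $\xi_i$, this requires $\mathbf u_1$ and $\mathbf u_2$ to be dependent or orthogonal. That happens at only finitely many points of the edge. (For a rectangle $\delta_3=\delta_1+\delta_2$, so either one or all three of the $\xi_i$ are non-zero.)

With three non-zero $\xi_i$ we have $1/\xi_3=1/\xi_1+1/\xi_2$. The coefficient matrix in the basis $\mathbf u_1,\mathbf u_2$ must be proportional to the inverse Gram matrix. Writing $\kappa=-\mathbf u_1\cdot\mathbf u_2>0$, this gives $u_2^2/\kappa=2+\xi_1/\xi_2$ and $u_1^2/\kappa=2+\xi_2/\xi_1$. Hence

$$
(u_1^2-2\kappa)(u_2^2-2\kappa)=\kappa^2 .
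$$

This polynomial equation in $1/k^2$ fails at $1/k^2=0$, so it too holds at only finitely many points of the edge.

Almost every plane $\Pi$ avoids all these points, which proves the claim. By Fubini's theorem, the exclusions made in the four steps form a null set of $(k_0,\mathbf n,b)$. Theorem 1 follows.

**Subwavelength arrays.** Near the light sphere, $A+V$ equals $\rho\,\mathbf k\mathbf k^T/\delta$ plus a scalar and a bounded matrix. For all small $\delta>0$, its highest eigenvalue is simple and the eigenvector tends to $\hat{\mathbf k}$. For small $\delta<0$ the same holds for the lowest eigenvalue. Applying the parity rule on each side proves Theorem 2(a). Part (b) follows because all degeneracies are Weyl nodes for almost every $\mathbf B$.

From either side, this longitudinal eigenvalue tends to

$$
\ell(\mathbf k)=\rho+\hat{\mathbf k}\cdot(D+V)\hat{\mathbf k}.\tag{10}
$$

The other two eigenvalues tend to $-\infty$ from outside and to $+\infty$ from inside. The nodes in (b) have energy equal to the largest eigenvalue of $A$ outside the sphere, or the smallest inside. Equation (10) with $V=0$ shows that these energies are bounded independently of $\mathbf B$.

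The two families in (b) contain at least two pairs altogether. By Theorem 1 the total number of pairs is odd, so $N_{\rm W}\ge6$.

For equality, take a lattice with non-scalar $D_0$, such as widely separated dense chains. Take generic $\mathbf n$ and small $k_0$. Then $g$ is $C^1$-close to $\mathbf t\cdot D_0\mathbf n$ on $\mathcal E$. It has a single antipodal pair of simple zeros, and $h\ne0$ there. By Eq. (8), each zero gives one arc with a simple pole. The only other points at which $C$ reaches the sphere are $\pm k_0\mathbf n$. At each, the implicit function theorem gives one arc, crossing the sphere transversally, with $F\simeq\rho^2k_0^4/\delta^2$. Elsewhere $F$ is bounded on $C$. For large $b$ there are thus exactly $2+4=6$ nodes.

**Non-retarded limit.** Choose $r<G_0/2$ so small that the eigenvalues of $D$ differ by less than $\rho-b_*$ whenever $k,k_0\le r$. On the sphere $k=r>k_0$,

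$$
H=\rho\,\hat{\mathbf k}\hat{\mathbf k}^T-\frac{\rho k_0^2}{r^2-k_0^2}\big(1-\hat{\mathbf k}\hat{\mathbf k}^T\big)+D-\mathbf B\cdot\mathbf J .
$$

Let $d_{\min}$ and $d_{\max}$ be the extreme eigenvalues of $D$. Any unit vector orthogonal to $\hat{\mathbf k}$ has $\langle H\rangle\le d_{\max}+b_*$. The real vector $\hat{\mathbf k}$ has no Zeeman energy, so it has $\langle H\rangle\ge\rho+d_{\min}$, which is larger. The highest eigenspace therefore contains no vector orthogonal to $\hat{\mathbf k}$, and so is one-dimensional. The parity rule now gives Theorem 3.

**Propagating modes at every frequency.** Put $k_0=\omega/c$. For a lossless scatterer, the inverse polarisability is Hermitian apart from the radiation-reaction term, which is the term $-i\gamma_0/2$ in Eq. (1) after a constant rescaling. The equation for a Bloch wave with dipole amplitude $\mathbf d$ is therefore $[A(\mathbf k)+V]\mathbf d=0$, with $V$ Hermitian.

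If $2k_0\ge G_0$, choose $\mathbf q$ and $\mathbf G\neq0$ with $|\mathbf q|=|\mathbf q+\mathbf G|=k_0$, and a polarisation $\boldsymbol\epsilon$ perpendicular to both. The free field $\boldsymbol\epsilon\,[e^{i\mathbf q\cdot\mathbf r}-e^{i(\mathbf q+\mathbf G)\cdot\mathbf r}]$ vanishes on every site and is a Bloch solution. These modes are known [5,7].

Now let $2k_0<G_0$, and suppose that $A+V$ is invertible everywhere off the light sphere. The exterior of the sphere is connected, so each ordered eigenvalue has a fixed sign there. The two lower eigenvalues are negative, since they tend to $-\infty$. By Theorem 2(a), the highest is negative as well. In the same way all three eigenvalues are positive inside. Equation (10) then forces $\ell=0$ on the sphere.

Take $k=k_0$ and $\mathbf d\parallel\mathbf k$. This wave does not drive the resonant transverse field. Since $\ell=0$, the remaining vector $(\rho+D+V)\mathbf d$ is transverse, and it can be cancelled by adding a free plane wave with wavevector $\mathbf k$. A Bloch solution therefore exists in this case too, which proves Theorem 4.
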